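\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
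\newcommand{\shK}{\mathscr{K}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shP}{\mathscr{P}}
\newcommand{\omX}{\omega_X}
\newcommand{\dbar}{\bar\partial}
\newcommand{\That}{\widehat{T}}
\newcommand{\derR}{\mathbf{R}}

\begin{document}

\title[Holomorphic forms and Chen--Jiang decompositions]
{Holomorphic forms and Chen--Jiang decompositions for compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pareschi, Popa and Schnell showed that the higher direct images of the canonical
bundle, under a map from a compact K\"ahler manifold to a complex torus, are sums of
pullbacks of M-regular sheaves twisted by line bundles of finite order. We prove this
theorem with harmonic forms, using neither Hodge modules nor variations of Hodge
structure. As an application, we obtain an elementary proof of their description of
the Leray filtration.
\end{abstract}

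\maketitle

\section{Introduction}

Generic vanishing theory studies how the cohomology of a sheaf changes under twisting
by topologically trivial line bundles. Green and Lazarsfeld \cite{GL1,GL2} founded it
on the theory of harmonic forms. For projective manifolds, Hacon \cite{Hacon} extended
their vanishing theorem to higher direct images of canonical bundles, and Chen and
Jiang \cite{CJ} discovered that, for generically finite maps, the loci where
cohomology jumps are explained by a direct sum decomposition. Pareschi, Popa and
Schnell \cite{PPS} then used Hodge modules to establish this decomposition for all
higher direct images and all compact K\"ahler manifolds. Our aim is to prove their
theorem by going back to harmonic forms. Its statement requires some terminology.

\begin{definition*}
Let $T$ be a compact complex torus, and put $\That = \Pic^0(T)$. A \emph{quotient} of
$T$ is a surjective homomorphism of tori $q \colon T \to T'$ with connected kernel.
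The \emph{cohomology support loci} of a coherent sheaf $\shF$ on $T$ are the analytic
sets
\[
  S^i(T,\shF) = \bigl\{\, P \in \That \bigm| H^i(T, \shF \otimes P) \neq 0 \,\bigr\}.
\]
If $\codim S^i(T,\shF) \geq i$ for all $i$, then $\shF$ is called a \emph{GV-sheaf};
if the inequality is strict for all $i \geq 1$, it is called \emph{M-regular}.
\end{definition*}

\begin{introtheorem}[{\cite[Theorem~A]{PPS}}] \label{thm:main}
Suppose that $X$ is a compact K\"ahler manifold, $T$ a compact complex torus, and
$f \colon X \to T$ a holomorphic map. For every $j \geq 0$, the sheaf $R^j f_* \omX$
is a GV-sheaf, and there are finitely many quotients $q_\nu \colon T \to T_\nu$,
coherent sheaves $\shF_\nu$ on $T_\nu$, and points of finite order $L_\nu \in \That$
such that
\[
  R^j f_* \omX \simeq \bigoplus_\nu \bigl( q_\nu^* \shF_\nu \otimes L_\nu \bigr).
\]
Here every $\shF_\nu$ is M-regular, has projective support, and is ample.
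\end{introtheorem}

In \cite{PPS}, this is deduced from a structure theorem for polarizable Hodge modules
on tori, with the help of Saito's direct image theorem for K\"ahler morphisms
\cite{Saito} and Schnell's work on holonomic $\mathscr{D}$-modules \cite{Schnell-holo}.
The statements of \cite{PPS} about general Hodge modules are bypassed here; we neither
use nor reprove them.

The closest earlier work is by Villadsen \cite{Villadsen}, who removed Hodge modules
from the proof when $X$ is projective and $T$ is an abelian variety. Following the
strategy of Chen and Jiang, he reduces the problem to showing that
$q^* R^k q_* f_* \omX$ is a direct summand of $f_* \omX$ for certain quotients $q$ of
relative dimension $k$. He gets this from the semi-simplicity of polarizable
variations of Hodge structure and from Koll\'ar's description of direct images by
canonical extensions \cite{Kollar}. His argument takes as known Hacon's theorem,
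Simpson's theorem on torsion points \cite{Simpson-sub}, and the stability of
Chen--Jiang decompositions under direct summands \cite{LPS}, and it reaches $j > 0$
through hyperplane sections.

We keep the strategy of Chen--Jiang and Villadsen, but need none of those inputs. The
starting point is a theorem of Takegoshi \cite{Takegoshi}, whose short proof is
included: sections of $R^j f_* \omX$ are the same thing as holomorphic
$(\dim X - j)$-forms $\alpha$ with $\theta \wedge \alpha = 0$ for all holomorphic
one-forms $\theta$ on $T$. Our main observation is that in this description the
splitting is given by a formula. Up to an automorphism, it is
\[
  \alpha \mapsto \tau \wedge \alpha,
\]
where $\tau$ is a holomorphic volume form along the fibers of $q$
(Theorem~\ref{thm:split}). The same description yields generic vanishing by a
dimension count (Proposition~\ref{prop:cup}), and it reduces the assertion about finite
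order to Kronecker's theorem (Proposition~\ref{prop:torsion}). To prove
Theorem~\ref{thm:main}, it then suffices to write an indecomposable summand of
$R^j f_* \omX$ as a twisted pullback from a quotient of the smallest possible
dimension.

The dimension count also proves the next result. Finding an elementary proof of it was
posed as a problem in \cite{PPS}.

\begin{introtheorem}[{\cite[Theorem~C]{PPS}}] \label{thm:leray}
With $f$ as above, the $i$-th step of the Leray filtration on $H^m(X,\omX)$ is the
image of the cup product
\[
  \textstyle\bigwedge^i H^1(T,\shO_T) \otimes H^{m-i}(X,\omX) \to H^m(X,\omX).
\]
\end{introtheorem}

We use standard harmonic theory, Grauert's theorems, relative duality for a torus
bundle, and basic facts about complex tori, including Mukai's equivalence. From generic
vanishing theory we quote only the linearity theorem of Green and Lazarsfeld
\cite{GL2} and, for the word ``ample'', a result of Debarre \cite{Debarre-ample}.

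\section{Direct images and holomorphic forms}

\subsection{Forms annihilated by the base}

Throughout, $X$ is a compact K\"ahler manifold of dimension $n$ with K\"ahler form
$\kappa$, and $f \colon X \to T$ is a holomorphic map to a compact complex torus. We
may assume that $X$ is connected. Functions and forms on a torus are denoted by the
same symbols as their pullbacks.

Let $L \in \Pic^0(X)$, equipped with a flat hermitian metric and its Chern connection
$\partial + \dbar$. If $u$ and $v$ are $L$-valued forms, the metric makes
$u \wedge \bar v$ into an ordinary form. An $L$-valued $(n-j,0)$-form $\alpha$ satisfies
\begin{equation} \label{eq:pos}
  \kappa^j \wedge \alpha \wedge \bar\alpha = c_j \, |\alpha|^2 \, \kappa^n,
\end{equation}
where the constant $c_j \neq 0$ depends only on $n$ and $j$.

\begin{definition}
For $j \geq 0$, let $\shK_f^j \subseteq f_*(\Omega_X^{n-j} \otimes L)$ be the coherent
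subsheaf consisting of the forms $\alpha$ with $\theta \wedge \alpha = 0$ for every
$\theta \in H^0(T,\Omega_T^1)$.
\end{definition}

Let $U \subseteq T$ be open, let $\alpha \in \shK_f^j(U)$, and let $\chi$ be a smooth
real function with compact support in $U$. For a smooth $L$-valued $(n,j)$-form $u$ on
$f^{-1}(U)$, set
\[
  \langle u, \alpha \rangle_\chi = \int_{f^{-1}(U)} \chi \, u \wedge \bar\alpha.
\]
The next lemma says that, in spite of the cutoff, this pairing is defined on Dolbeault
cohomology.

\begin{lemma} \label{lem:pairing}
If $u$ is $\dbar$-exact, then $\langle u,\alpha \rangle_\chi = 0$. If
$\langle \kappa^j \wedge \alpha, \alpha \rangle_\chi = 0$ for all $\chi$, then
$\alpha = 0$.
\end{lemma}

\begin{proof}
The second assertion follows from \eqref{eq:pos}. For the first, we may assume
$j \geq 1$. The holomorphic one-forms on $T$ span every cotangent space, so
$\partial\chi \wedge \alpha = 0$. Since $\partial\alpha$ is holomorphic, this gives
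\[
  \chi \, \kappa^{j-1} \wedge \partial\alpha \wedge \overline{\partial\alpha}
  = d \bigl( \chi \, \kappa^{j-1} \wedge \alpha \wedge \overline{\partial\alpha} \bigr).
\]
The left-hand side thus has integral zero for every $\chi$, and $\partial\alpha = 0$ by
\eqref{eq:pos}. Hence $\dbar(\chi\bar\alpha) = 0$. If $u = \dbar v$, then
$\chi \, u \wedge \bar\alpha = d(v \wedge \chi\bar\alpha)$ has integral zero.
\end{proof}

\subsection{Takegoshi's theorem}

The complex $f_* \mathscr{A}_X^{n,\bullet}(L)$ of smooth $L$-valued forms, with
differential $\dbar$, represents $\derR f_*(\omX \otimes L)$. The following is a
reformulation of \cite[Theorems~4.3 and~5.2]{Takegoshi}, and the proof is by
Takegoshi's method. That his harmonic forms split the direct image was pointed out by
Matsumura \cite{Matsumura} and Fujisawa \cite{Fujisawa}.

\begin{theorem}[Takegoshi] \label{thm:takegoshi}
The maps $\alpha \mapsto \kappa^j \wedge \alpha$ define an $\shO_T$-linear
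quasi-isomorphism
\[
  \bigoplus_{j \geq 0} \shK_f^j[-j] \to f_* \mathscr{A}_X^{n,\bullet}(L).
\]
In particular, $\shK_f^j \simeq R^j f_*(\omX \otimes L)$.
\end{theorem}

\begin{proof}
The forms $\kappa^j \wedge \alpha$ are $\dbar$-closed, so we have a morphism of
complexes. It is injective on cohomology sheaves by Lemma~\ref{lem:pairing}, and
surjectivity is clear for $j = 0$.

Let $j \geq 1$. Represent a germ of $R^j f_*(\omX \otimes L)$ by a $\dbar$-closed form
$u$ defined near the closure of $W = f^{-1}(B)$, where $B = \{|z| < 1\}$ is a coordinate
ball. Put
\[
  \psi = -\log(1 - |z|^2), \qquad \Theta = i\partial\dbar\psi, \qquad
  \kappa' = \kappa + \Theta.
\]
As $\Theta$ is a complete K\"ahler metric on $B$ and $f$ is proper, $\kappa'$ is a
complete K\"ahler metric on $W$. We take norms and adjoints with respect to $\kappa'$
and the weight $e^{-\psi}$. Then $u$ is square-integrable, because $e^{-\psi} \leq 1$
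and because enlarging the metric cannot increase the $L^2$-norm of an $(n,j)$-form
\cite[VIII, Lemma~6.3]{Demailly}.

Let $u_0$ be the orthogonal projection of $u$ to $\ker\dbar \cap \ker\dbar^*$. It is
smooth, and $u - u_0$ is an $L^2$-limit of $\dbar$-exact forms. Now $W$ is
holomorphically convex, and on such a manifold Dolbeault cohomology is Hausdorff for
the $L^2_{\mathrm{loc}}$-topology. (This is a standard consequence of Grauert's
coherence theorem; see \cite[Lemma~1.4]{CDM} and the paragraph before it.) So $u - u_0$
is $\dbar$-exact, and it remains to show that $u_0$ has the required shape.

For a compactly supported $(n,j)$-form $v$, the Bochner--Kodaira--Nakano identity
\cite[VII, \S1]{Demailly} reads
\[
  \|\dbar v\|^2 + \|\dbar^* v\|^2
  = \|\dbar({*}v)\|^2 + (\Theta \wedge \Lambda v, v),
\]
and the integrand of the last term is nonnegative. By completeness, there are compactly
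supported cutoff functions $\chi_\nu$, equal to $1$ on an exhausting sequence of compact
sets, with $\sup |d\chi_\nu| \to 0$. For $v = \chi_\nu u_0$ the left-hand side tends to
zero. Therefore $\dbar({*}u_0) = 0$, and $\Theta \wedge \Lambda u_0$ is pointwise
orthogonal to $u_0$.

By linear algebra, $u_0 = (\kappa')^j \wedge \alpha$ for a unique $(n-j,0)$-form
$\alpha$, and $\alpha$ is a constant multiple of ${*}u_0$. So $\alpha$ is holomorphic. At
a point $x \in W$, write $\Theta = i \sum_a \xi_a \wedge \bar\xi_a$, where the $\xi_a$
are the pullbacks of a basis of the cotangent space of $T$ at $f(x)$. The inner product
of $\Theta \wedge \Lambda u_0$ and $u_0$ at $x$ is a positive multiple of
$\sum_a |\xi_a \wedge \alpha|^2$, and hence $\alpha \in \shK_f^j(B)$. In particular
$\Theta \wedge \alpha = 0$, so that $u_0 = \kappa^j \wedge \alpha$.
\end{proof}

\begin{definition}
A coherent sheaf on a compact complex torus $T$ is \emph{admissible} if it is isomorphic
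to a direct summand of $R^j f_*(\omX \otimes L)$ for some $f \colon X \to T$, some
$j \geq 0$, and some $L \in \Pic^0(X)$.
\end{definition}

\begin{corollary} \label{cor:admissible}
An admissible sheaf $\shF$ is a torsion-free sheaf on the irreducible subvariety
$f(X)$. The sheaves $\shF \otimes P$ and $R^i q_* \shF$ are again admissible, for every
$P \in \That$, every quotient $q$, and every $i \geq 0$.
\end{corollary}

\begin{proof}
The first assertion holds because $\shF$ embeds into $f_*(\Omega_X^{n-j} \otimes L)$.
For $\shF \otimes P$, use the projection formula. Finally, applying $\derR q_*$ to
Theorem~\ref{thm:takegoshi} exhibits $R^i q_* \shK_f^j$ as a direct summand of
$R^{i+j}(q \circ f)_*(\omX \otimes L)$.
\end{proof}

\subsection{The splitting theorem} \label{par:split}

Fix a quotient $q \colon T \to T'$ whose kernel $K$ has dimension $k$, and set
$g = q \circ f$. The next theorem is the central step. Its prototype is
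\cite[Theorem~B]{Villadsen}, which treats $f_*\omX$ in the projective case, and from
which we also borrow the use of duality at the end of the proof.

\begin{theorem} \label{thm:split}
If $\shF$ is an admissible sheaf on $T$, then $q^* R^k q_* \shF$ is isomorphic to a
direct summand of $\shF$.
\end{theorem}

Choose $\theta_1, \dotsc, \theta_k \in H^0(T,\Omega_T^1)$ restricting to a basis of
$H^0(K,\Omega_K^1)$, and put $\tau = \theta_1 \wedge \dotsb \wedge \theta_k$. Together
with the one-forms from $T'$, the $\theta_a$ span $H^0(T,\Omega_T^1)$. Since
$\theta_a \wedge \tau = 0$, we obtain a morphism
\[
  \shK_g^{j+k} \to q_* \shK_f^j, \qquad \alpha \mapsto \tau \wedge \alpha.
\]
On the other hand, Theorem~\ref{thm:takegoshi} for $f$ and for $g$ gives an inclusion
\begin{equation} \label{eq:G}
  \shG = R^k q_* \shK_f^j \subseteq R^{j+k} g_*(\omX \otimes L) \simeq \shK_g^{j+k},
\end{equation}
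by which we regard local sections of $\shG$ as holomorphic forms.

\begin{lemma} \label{lem:wedge}
If $\alpha \in \shG(U)$ for an open set $U \subseteq T'$, and $\tau \wedge \alpha = 0$,
then $\alpha = 0$.
\end{lemma}

\begin{proof}
The assertion is local on $T'$. After shrinking $U$, the Dolbeault class of
$\kappa^{j+k} \wedge \alpha$ is the image of an element of $H^k(q^{-1}(U), \shK_f^j)$.
Represent this element by a \v{C}ech cocycle $(\beta_{i_0 \dots i_k})$ on a locally
finite open cover of $q^{-1}(U)$, and let $(\chi_i)$ be a subordinate partition of
unity. By the usual formula for passing from \v{C}ech to Dolbeault cohomology,
$\kappa^{j+k} \wedge \alpha$ is cohomologous to
\[
  u = \pm \sum_{i_0, \dots, i_k} \chi_{i_0} \, \dbar\chi_{i_1} \wedge \dotsb \wedge
  \dbar\chi_{i_k} \wedge \kappa^j \wedge \beta_{i_0 \dots i_k}.
\]
Now $\alpha$ is annihilated by $\tau$ and by the holomorphic one-forms from $T'$, hence
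by every $(k,0)$-form on $q^{-1}(U)$. So $\bar\alpha$ is annihilated by every
$(0,k)$-form on $q^{-1}(U)$, and $u \wedge \bar\alpha = 0$. Lemma~\ref{lem:pairing},
applied to $g$, gives first
$\langle \kappa^{j+k} \wedge \alpha, \alpha \rangle_\chi
= \langle u, \alpha \rangle_\chi = 0$ for all $\chi$, and then $\alpha = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\shF$ be a summand of $\shK_f^j$, and let $\shG$ be as in \eqref{eq:G}. Using the
class $[\bar\tau] \in H^k(T,\shO_T)$, define an endomorphism
\[
  \varphi \colon \shG \xrightarrow{\ \tau\wedge\ } q_* \shK_f^j
  \xrightarrow{\ [\bar\tau]\cup\ } R^k q_* \shK_f^j = \shG.
\]
Inside $R^{j+k} g_*(\omX \otimes L)$, the section $\varphi(\alpha)$ is the class of
$u = \pm \bar\tau \wedge \kappa^j \wedge \tau \wedge \alpha$. By \eqref{eq:pos},
\[
  \langle u, \alpha \rangle_\chi
  = \pm c_j \int \chi \, |\tau \wedge \alpha|^2 \, \kappa^n.
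\]
If $\varphi(\alpha) = 0$, then Lemma~\ref{lem:pairing} shows that
$\tau \wedge \alpha = 0$, and Lemma~\ref{lem:wedge} that $\alpha = 0$. Thus $\varphi$ is
injective. Left multiplication by $\varphi$ on the finite-dimensional algebra
$\End(\shG)$ is then injective, hence bijective, and so $\varphi$ is an automorphism.

Let $\sigma \colon q^*\shG \to \shK_f^j$ be adjoint to
$\alpha \mapsto \tau \wedge \alpha$. Locally on $T'$, the map $q$ is a product with fiber
$K$, and $[\bar\tau]$ generates $H^k(K,\shO_K)$. By the K\"unneth formula, cup product
with $[\bar\tau]$ is an isomorphism $\shG \simeq R^k q_* q^* \shG$. Its composition with
$R^k q_*(\sigma)$ is $\varphi$, so $R^k q_*(\sigma)$ is an isomorphism.

Because $q$ is a proper submersion with trivial relative canonical bundle, and
$R^i q_* = 0$ on coherent sheaves for $i > k$, relative duality \cite{RRV} says that
$R^k q_*$ is left adjoint to $q^*$ on coherent sheaves. The counit is the trace
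isomorphism $R^k q_* q^* \simeq \mathrm{id}$. Consequently the unit
\[
  \eta_{\shE} \colon \shE \to q^* R^k q_* \shE
\]
is an isomorphism whenever $\shE$ is a pullback. By naturality,
\[
  \eta_{\shK_f^j} \circ \sigma = q^* R^k q_*(\sigma) \circ \eta_{q^*\shG}
\]
is an isomorphism. So $\eta$ is a split surjection for $\shK_f^j$, and therefore also for
its direct summand $\shF$.
\end{proof}

\subsection{Points of finite order}

We keep the notation of \S\ref{par:split}. Lemma~\ref{lem:wedge} has a second
consequence.

\begin{proposition} \label{prop:torsion}
If $P \in \That$ and $R^k q_*(R^j f_* \omX \otimes P) \neq 0$, then $P|_K$ has finite
order.
\end{proposition}

For a character $\rho \colon \pi_1(K) \to \CC^*$, let $\CC_\rho$ be the local system of
rank one with monodromy $\rho$. The following lemma combines two known ideas: the circle
action on Higgs bundles, as used by Simpson \cite{Simpson-higgs} and Arapura
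\cite{Arapura}, and the appeal to Kronecker's theorem, as in
\cite{Schnell-torsion,Wang,PPS}.

\begin{lemma} \label{lem:kronecker}
Let $h \colon F \to K$ be a surjective holomorphic map from a connected compact K\"ahler
manifold, and let $E = h^{-1}(t)$ be the fiber over a regular value. If the restriction
map $H^p(F, h^{-1}\CC_\rho) \to H^p(E,\CC)$ is nonzero, then $\rho$ has finite order.
\end{lemma}

\begin{proof}
Fix $p$, and let $\Sigma$ be the set of all characters for which the restriction map is
nonzero. It is stable under field automorphisms of $\CC$. Let $K_0 \subseteq K$ be the
Zariski-open set of regular values. A class in $H^p(F,h^{-1}\CC_\rho)$ gives a section of
the local system $R^p h_*\CC \otimes \CC_\rho$ on $K_0$. For $\rho \in \Sigma$, the
monodromy action of $\pi_1(K_0,t)$ on $H^p(E,\CC)$ therefore has an eigenvector with
character $\rho^{-1}$. This action is defined on $H^p(E,\ZZ)$, and $\pi_1(K_0,t)$ maps
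onto $\pi_1(K,t)$. It follows that $\Sigma$ is finite, and that its elements take values
in the algebraic integers. By Kronecker's theorem, an algebraic integer whose conjugates
all lie on the unit circle is a root of unity. So it is enough to prove that every
$\rho \in \Sigma$ is unitary.

There is a unique pair $(Q,\theta) \in \Pic^0(K) \times H^0(K,\Omega_K^1)$ such that
$\rho$ is the monodromy of the flat connection $D = D' + D''$ on $Q$, where
\[
  D' = \partial + \bar\theta, \qquad D'' = \dbar + \theta,
\]
and $\partial + \dbar$ is the flat unitary connection. We have to show that $\theta = 0$.
On $F$, the K\"ahler identities give $\Delta_D = 2\Delta_{D'} = 2\Delta_{D''}$
\cite[\S2]{Simpson-higgs}. A class with nonzero restriction to $E$ thus has a harmonic
representative $u = \sum u^{a,b}$ with $D'u = D''u = 0$. Sorted by type, these equations
are
\[
  \partial u^{a,b} + \bar\theta \wedge u^{a+1,b-1} = 0, \qquad
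  \dbar u^{a,b} + \theta \wedge u^{a-1,b+1} = 0.
\]
For $|\lambda| = 1$, the form $u_\lambda = \sum \lambda^a u^{a,b}$ satisfies the same
equations with $\lambda\theta$ in place of $\theta$. On $E$, the bundle $Q$ is trivial and
$\theta$ vanishes, so each $u^{a,b}|_E$ is closed. The class
$[u_\lambda|_E] = \sum \lambda^a [u^{a,b}|_E]$ is nonzero by the Hodge decomposition on
$E$. Hence the character of $(Q,\lambda\theta)$ belongs to $\Sigma$ for all
$|\lambda| = 1$. Since $\Sigma$ is finite, $\theta = 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
Take $L = f^*P$. The sheaf $\shG$ in \eqref{eq:G} is nonzero, so Lemma~\ref{lem:wedge}
provides a local section $\alpha$ of $\shK_g^{j+k}$ with $\tau \wedge \alpha \neq 0$. Over
a dense Zariski-open subset $Y_0$ of the smooth locus of $g(X)$, the map
$X \to g(X)$ is a submersion. Since $g^{-1}(Y_0)$ is dense in $X$, it contains a point $x$
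at which $\tau \wedge \alpha$ is nonzero. Let $F$ be the connected component through $x$ of
the fiber over $y = g(x)$. Identifying $q^{-1}(y)$ with $K$ by a translation, we get a map
$h \colon F \to K$.

Let $w_1, \dotsc, w_e$ be local coordinates on $Y_0$ at $y$. Their differentials form a
frame of the conormal bundle of $F$, and they annihilate $\alpha$. Along $F$, we can
therefore write
\[
  \alpha = dw_1 \wedge \dotsb \wedge dw_e \wedge \beta
\]
for a unique $\beta \in H^0(F, \Omega_F^p \otimes L)$, with $p = n-j-k-e$, and we have
$\tau \wedge \beta \neq 0$ on $F$. As $\tau$ is a holomorphic volume form on $K$, this
means that $h$ is surjective and that $\beta$ restricts to a nonzero form on the fiber $E$
over some regular value. On a compact K\"ahler manifold, holomorphic forms with unitary
coefficients are harmonic. So $\beta$ defines a class in $H^p(F,h^{-1}\CC_\rho)$ with
nonzero image in $H^p(E,\CC)$, where $\rho$ is the unitary character of $P|_K$. Now apply
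Lemma~\ref{lem:kronecker}.
\end{proof}

\section{Generic vanishing theory}

\subsection{Cup products}

As in \cite{GL1}, complex conjugation converts cup product with $H^1(T,\shO_T)$ into wedge
product with holomorphic one-forms. Theorem~\ref{thm:takegoshi} identifies the common
kernel of these wedge products, and this is all that is needed.

\begin{proposition} \label{prop:cup}
If $\shF$ is admissible, then the cup product
\[
  H^1(T,\shO_T) \otimes H^{i-1}(T,\shF) \to H^i(T,\shF)
\]
is surjective for every $i \geq 1$.
\end{proposition}

\begin{proof}
It suffices to treat the sheaves $\shK_f^j$. Theorem~\ref{thm:takegoshi} gives
decompositions
\begin{equation} \label{eq:leray}
  H^m(X,\omX \otimes L) = \bigoplus_{i=0}^m H^i(T,\shK_f^{m-i}),
\end{equation}
compatible with cup product by $H^1(T,\shO_T)$. Fix $m \geq 1$, and let $I$ be the image of
$H^1(T,\shO_T) \otimes H^{m-1}(X,\omX \otimes L)$ in \eqref{eq:leray}. It is the direct sum
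over $i \geq 1$ of the images of the cup products in question. We therefore only have to
show that $\codim I \leq \dim H^0(T,\shK_f^m)$.

By the hard Lefschetz theorem and \eqref{eq:pos}, the pairing $\int_X u \wedge \bar\alpha$
between $H^m(X,\omX \otimes L)$ and $H^0(X,\Omega_X^{n-m} \otimes L)$ is perfect. Suppose
that $\alpha$ is orthogonal to $I$. For $\theta \in H^0(T,\Omega_T^1)$, the class of
$\bar\theta \wedge (\kappa^{m-1} \wedge \theta \wedge \alpha)$ lies in $I$, and so
\[
  \int_X \kappa^{m-1} \wedge (\theta \wedge \alpha) \wedge
  \overline{\theta \wedge \alpha} = 0.
\]
By \eqref{eq:pos}, $\theta \wedge \alpha = 0$. Thus $I^\perp \subseteq H^0(T,\shK_f^m)$,
which gives the inequality.
\end{proof}

\begin{corollary} \label{cor:generic}
If $\shF$ is admissible, then $H^i(T,\shF \otimes P) = 0$ for all $i \geq 1$ and general
$P \in \That$.
\end{corollary}

\begin{proof}
Let $P$ belong to the dense Zariski-open set where all the numbers
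$h^i(T,\shF \otimes P)$ are minimal. By Grauert's base change theorem, every cohomology
class of $\shF \otimes P$ extends to every first-order deformation of $P$. The obstruction
to extending a class in the direction $v \in H^1(T,\shO_T)$ is its cup product with $v$
(compare \cite[\S1]{GL1}), so all these cup products vanish. Now apply
Proposition~\ref{prop:cup} to $\shF \otimes P$.
\end{proof}

\subsection{Cohomology support loci}

The linearity theorem of Green and Lazarsfeld \cite{GL2} states that, on a compact
K\"ahler manifold $X$, each of the sets
\[
  \bigl\{\, L \in \Pic^0(X) \bigm| h^i(X,L) \geq m \,\bigr\}
\]
is a finite union of translates of subtori. We pass from it to direct summands by
semicontinuity, as in \cite{Arapura}, and then to a nonvanishing direct image, as in
\cite{CJ,Villadsen}.

\begin{proposition} \label{prop:loci}
Let $\shF$ be admissible, and let $Z$ be an irreducible component of $S^i(T,\shF)$. Then
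there are a point $P \in \That$ and a quotient $q \colon T \to T'$ with
\[
  \dim \ker q = \codim Z \qquad \text{and} \qquad R^i q_*(\shF \otimes P) \neq 0.
\]
In particular $\codim Z \geq i$, and so $\shF$ is a GV-sheaf.
\end{proposition}

\begin{proof}
Let $\shF$ be a summand of $R^j f_*(\omX \otimes L)$, and put
$a(P) = h^i(T,\shF \otimes P)$. By Theorem~\ref{thm:takegoshi} and the projection formula,
\[
  h^{i+j}(X, \omX \otimes L \otimes f^*P) = a(P) + b(P),
\]
where $b$ is a sum of functions of the same kind as $a$. Both $a$ and $b$ are upper
semicontinuous for the analytic Zariski topology. By Serre duality and the linearity
theorem, every set $\{a + b \geq m\}$ is a finite union of translates of subtori of
$\That$.

Take a general point $P \in Z$, and let $m = a(P) + b(P)$. Then
$Z \subseteq \{a + b \geq m\}$. Near $P$ we have $b \leq b(P)$, so $a + b \geq m$ implies
$a \geq a(P) > 0$. The two sets therefore agree near $P$, and $Z$ is a component of
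$\{a + b \geq m\}$. It follows that $Z = P \otimes q^* \Pic^0(T')$ for a quotient
$q \colon T \to T'$ with $\dim\ker q = \codim Z$.

All higher direct images of $\shF \otimes P$ under $q$ are admissible. For general
$Q \in \Pic^0(T')$, Corollary~\ref{cor:generic} and the Leray spectral sequence give
\[
  H^0 \bigl( T', R^i q_*(\shF \otimes P) \otimes Q \bigr)
  \simeq H^i(T, \shF \otimes P \otimes q^*Q) \neq 0. \qedhere
\]
\end{proof}

\subsection{M-regularity and projectivity}

The assertions about projectivity and ampleness involve no Hodge theory.

\begin{lemma} \label{lem:projective}
Let $\shG \neq 0$ be a torsion-free coherent sheaf on an irreducible analytic subvariety
$Y \subseteq T$. If $\shG$ is M-regular on $T$, then $Y$ is projective and $\shG$ is ample.
\end{lemma}

\begin{proof}
Let $\shP$ be the normalized Poincar\'e bundle on $T \times \That$, and let $\shP_y$ be its
restriction to $\{y\} \times \That$. We first recall the standard argument for the
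equality $S^0(T,\shG) = \That$ (compare \cite[\S1]{Pareschi}). The functor
$\derR p_{2*}(p_1^*(-) \otimes \shP)$ is an equivalence of bounded coherent derived
categories \cite[Theorem~2.1]{BBP}. The transform of $\shG$ is thus nonzero, and its
support $S = \bigcup_i S^i(T,\shG)$ is not empty. Suppose that $S$ has a component of
codimension $c \geq 1$, with general point $P$. By M-regularity,
$H^i(T,\shG \otimes P) = 0$ for $i \geq c$. Restrict the transform to a germ of
$c$-dimensional submanifold meeting $S$ only at $P$. A minimal model of this restriction is
a complex of free modules over a regular local ring of dimension $c$, placed in degrees
$0, \dotsc, c-1$, whose cohomology is nonzero and of finite length. This is impossible: such
a complex equals its own local cohomology, which vanishes in degrees less than $c$. Hence
$S = \That$, and M-regularity gives $S^0(T,\shG) = \That$.

The coherent sheaf $\shE = p_{2*}(p_1^*\shG \otimes \shP)$ therefore has rank $r \geq 1$.
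At a general point $P$ it is locally free, with fiber $V = H^0(T,\shG \otimes P)$. Let
$Y_0 \subseteq Y$ be the dense open set where $Y$ is smooth and $\shG$ is locally free. A
point $y \in Y_0$ and a linear form $\ell$ on the fiber of $\shG$ at $y$ determine an
evaluation morphism $\shE \to \shP_y$. Since $\shG$ is torsion-free, no nonzero element of
$V$ vanishes on $Y_0$. So we can choose $(y_1,\ell_1), \dotsc, (y_r,\ell_r)$ for which
$\shE \to \bigoplus_a \shP_{y_a}$ is an isomorphism at $P$. Its determinant is a nonzero
morphism of line bundles
\[
  \det\shE \to \shP_{y_1} \otimes \dotsb \otimes \shP_{y_r}.
\]
The determinant remains nonzero when $(y_1,\ell_1)$ is replaced by a nearby pair
$(y,\ell)$. Dividing the two determinants, we find that $\shP_{y - y_1}$ has a nonzero
meromorphic section for every $y \in Y$ near $y_1$.

There is a quotient $\pi \colon \That \to B$ onto an abelian variety, the algebraic
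reduction, such that every divisor on $\That$ is pulled back from $B$
\cite[Chapter~4]{Debarre-book}. So $\shP_{y-y_1}$ is trivial on $\ker\pi$, which means that
$y - y_1$ lies in the abelian subvariety $A = \Pic^0(B) \subseteq T$. As $Y$ is irreducible,
$Y \subseteq y_1 + A$, and $Y$ is projective.

After a translation, $\shG$ is a sheaf on $A$. It is M-regular there, because $S^i(T,\shG)$
is the preimage of $S^i(A,\shG)$ under the surjection $\That \to \Pic^0(A)$. Finally,
M-regular sheaves on abelian varieties are ample \cite[Corollary~3.2]{Debarre-ample}.
\end{proof}

\subsection{Proof of the main result}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sheaf $R^j f_*\omX$ is a GV-sheaf by Proposition~\ref{prop:loci}. Its endomorphism
algebra is finite-dimensional, so it is a finite direct sum of nonzero indecomposable
sheaves. Let $\shF$ be one of them. Consider all the ways of writing
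\[
  \shF \otimes P \simeq q^*\shG,
\]
with $P \in \That$, with $q \colon T \to T'$ a quotient, and with $\shG$ admissible on $T'$.
The identity of $T$ gives one such expression. Choose one for which $\dim T'$ is minimal.
Since $\shF$ is indecomposable, so is $\shG$.

We claim that $\shG$ is M-regular. Otherwise, for some $i \geq 1$, the locus $S^i(T',\shG)$
has a component of codimension at most $i$. By Proposition~\ref{prop:loci}, the codimension
is exactly $i$, and there are a quotient $q' \colon T' \to T''$ with $i$-dimensional kernel
and a point $P' \in \Pic^0(T')$ such that
\[
  \shG' = R^i q'_*(\shG \otimes P') \neq 0.
\]
By Theorem~\ref{thm:split}, $(q')^*\shG'$ is a direct summand of $\shG \otimes P'$, and
hence all of it. Since $\shG'$ is admissible, the quotient $q' \circ q$ contradicts the
minimality of $\dim T'$. This proves the claim.

Let $k = \dim\ker q$. Then $R^k q_*(\shF \otimes P) \simeq \shG \neq 0$, and so $P$ has
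finite order on $\ker q$ by Proposition~\ref{prop:torsion}. In other words, some positive
power of $P$ lies in $q^*\Pic^0(T')$. This group is divisible, so we can write
$P^{-1} \simeq q^*Q \otimes L_0$ with $Q \in \Pic^0(T')$ and with $L_0 \in \That$ of finite
order. We arrive at
\[
  \shF \simeq q^*(\shG \otimes Q) \otimes L_0.
\]
The sheaf $\shG \otimes Q$ is M-regular and admissible. By Corollary~\ref{cor:admissible}
and Lemma~\ref{lem:projective}, it has projective support and is ample.
\end{proof}

\begin{note}
Apart from the assertion about finite order, the argument applies to every admissible
sheaf, and in particular to $R^j f_*(\omX \otimes L)$ for any $L \in \Pic^0(X)$.
\end{note}

\section{Application}

\subsection{The Leray filtration}

In \cite{PPS}, Theorem~\ref{thm:leray} is derived from Theorem~\ref{thm:main}. Here it
needs only Theorem~\ref{thm:takegoshi} and Proposition~\ref{prop:cup}.

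\begin{proof}[Proof of Theorem~\ref{thm:leray}]
Take $L = \shO_X$. The decomposition \eqref{eq:leray} comes from a splitting of
$\derR f_*\omX$, so the $i$-th step of the Leray filtration on $H^m(X,\omX)$ is
$\bigoplus_{a \geq i} H^a(T,\shK_f^{m-a})$. The cup product in the statement is the direct
sum, over $a \geq i$, of the maps
\[
  \textstyle\bigwedge^i H^1(T,\shO_T) \otimes H^{a-i}(T,\shK_f^{m-a})
  \to H^a(T,\shK_f^{m-a}).
\]
Each of them is surjective, by Proposition~\ref{prop:cup} applied $i$ times.
\end{proof}

\end{document}
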